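\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\cyc}{\mathrm{cyc}}

\begin{document}

\title{The dynamical Tate--Voloch conjecture for preperiodic points of lifts of Frobenius}
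\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a lift of the absolute Frobenius on a formal scheme of finite type over $\BZ_p$, and let $V$ be a closed subvariety of the generic fibre over $\BC_p$. We prove that the preperiodic points of $F$ outside $V$ are bounded away from $V$, and so are the iterated preimages of any algebraic point. There is no restriction on the dimension or on the critical locus. For these maps we deduce the dynamical Manin--Mumford conjecture and answer a question of Zhang on backward orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study how closely the preperiodic points of a lift of Frobenius can approach a subvariety. The periodic points of such a map are unramified and well understood. The difficulty lies in their iterated preimages, which are in general wildly ramified.

\subsection{Dynamical Tate--Voloch conjecture}
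Fix a prime $p$. Let $\fX$ be a $p$-adic formal scheme of finite type over $\BZ_p$, and let $F:\fX\to\fX$ be a morphism which is the absolute Frobenius modulo $p$. A basic example is
$$[x_0:\cdots:x_N]\mapsto[x_0^p+pG_0:\cdots:x_N^p+pG_N]$$
on $\BP^N$, where the $G_i$ are arbitrary forms of degree $p$ over $\BZ_p$. Let $\Sigma\subset\fX(\overline\BZ_p)$ be a finite set, possibly empty. We call a point of $\fX(\BC_p^\circ)$ \emph{special} if its forward orbit is finite or meets $\Sigma$.

\begin{thm}\label{TV}
Let $V$ be a closed analytic subvariety of the generic fibre of $\fX$ over $\BC_p$. Then the distance $d(x,V)$ has a positive lower bound as $x$ runs over the special points not in $V$.
\end{thm}

To define the distance, cover $\fX$ by finitely many affine charts, and on each of them choose finitely many generators $f$ of the ideal of $V$. Then $d(x,V)$ is the largest of the numbers $|f(x)|$ for the charts containing $x$. We prove a statement about one function at a time (Theorem \ref{func}), so these choices play no role.

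\begin{rmk}
(1) Tate and Voloch \cite{TV} conjectured the corresponding statement for torsion points of semiabelian varieties, and proved it for tori. Scanlon \cite{Sca} proved it for semiabelian varieties over $\overline\BQ_p$.

(2) The dynamical version for \emph{periodic} points is due to Buium \cite{Bui}. Xie \cite{Xie} reproved it on $\BP^N$ with perfectoid spaces, and also treated a single sequence $(x_n)$ with $F(x_{n+1})=x_n$. Peng \cite{Pen} considered periodic points of more general maps. See \cite[\S6]{Vol} for a survey. For the $p$-th power map of a torus, the periodic points are only the torsion points of order prime to $p$. The analogue of the full torsion subgroup is the set of preperiodic points.

(3) The earlier results known to us which cover all preperiodic points rest on a group law. Besides (1), these include the theorems of Habegger \cite{Hab} and Qiu \cite{Qiu} on ordinary CM points, which are the preperiodic points of the canonical lift of Frobenius on the ordinary locus, and the theorem of Serban \cite{Ser} on formal tori. A general $F$ has critical points and preserves no group law.
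\end{rmk}

\subsubsection{Idea of the proof of Theorem \ref{TV}}
We may work on a closed polydisc. A subvariety $Y$ of the special fibre has an attractor $\Lambda_Y$. It consists of the points with a backward orbit which lies on $Y$ modulo $p$, and it has a generic Berkovich point $\eta_Y$. For points of $\Lambda_Y$ tending to $\eta_Y$, the theorem is easy. So the task is to show that the special points lying on $Y$ modulo $p$ enter $\Lambda_Y$ in bounded time.

The obstacle is that $\Lambda_Y$ is usually not an analytic set. For the $p$-th power map and the line $z_1+z_2=1$, it is the Zariski dense set of points $(t^\sharp,(1-t)^\sharp)$. We proceed in three steps.

First, we show that the residue field of $\eta_Y$ is finitely generated over its largest perfect subfield (Theorem \ref{fg}). Geometrically, the directions in which $\Lambda_Y$ is analytic integrate to an algebraic fibration of $Y$. The proof constructs multiplicative coordinates at the generic point of $Y$ and studies the Galois action which they define.

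Second, we lift small discs in the fibres of this fibration and use them to trap backward orbits. We deduce that every algebraic point of $\Lambda_Y$ lies on an invariant analytic subvariety contained in $\Lambda_Y$ (Theorem \ref{alg}).

Third, we consider the last point of a special orbit before it enters $\Lambda_Y$. If the entrance time is too large, the second step and a maximum principle show that this point is already in $\Lambda_Y$.

\subsubsection{Possible generalizations}
Since $\fX$ need not be geometrically connected, Theorem \ref{TV} applies to semilinear lifts of Frobenius over $W(\BF_q)$, and so to their linear iterates. Xie's results allow any lift of the $q$-th power Frobenius with coefficients in $\BC_p$. We do not prove Theorem \ref{TV} in that generality. Our first step uses the Cartier operator, and it needs a lift of the $p$-th power map modulo $p$.

\subsection{Dynamical Manin--Mumford conjecture}
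The proof also shows that every accumulation point of special points in the Berkovich space has a finite orbit. This gives the following.

\begin{thm}\label{MM}
Let $X$ be a proper $\BZ_p$-scheme with a lift $F$ of the absolute Frobenius. Let $V\subset X_{\BC_p}$ be an irreducible closed subvariety of positive dimension in which the special points are Zariski dense. Then $F^m(V)=F^n(V)$ for some $m>n\ge0$.
\end{thm}

\begin{rmk}
For $\Sigma=\emptyset$, this is the dynamical Manin--Mumford conjecture for $F$. It was known for periodic points on $\BP^N$ \cite{Xie}, extending a case treated in \cite{MS}, and for split maps of $(\BP^1)^N$ \cite{GNY}. When $\Sigma$ is a point, the theorem answers for $F$ the question of Zhang on full backward orbits \cite[Question 1.3]{Xie}.
\end{rmk}

\subsection{Organization of the paper}
Section \ref{S2} defines the attractors and collects elementary facts. Sections \ref{S3} and \ref{S4} carry out the first two steps above. Only the statement of Theorem \ref{fg} is used after Section \ref{S3}. The two theorems are proved in Section \ref{S5}.

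\section{Attractors and tilting}\label{S2}

Valued fields are complete. We write $K^\circ$ for the valuation ring of $K$, and $\varphi$ for the Frobenius of Witt vectors. Let $A=\BZ_p\langle z_1,\dots,z_N\rangle$, and let $\phi$ be a ring endomorphism of $A$ with $\phi(f)\equiv f^p\pmod p$. The reduction of $f\in A$ is denoted by $\bar f$.

We use the Ax--Sen--Tate theorem \cite{Ax} in the following form: a valued field $K\supset\BQ_p$ is the fixed field of its absolute Galois group in its completed algebraic closure.

\subsection{Fibres of $F$}
For $K\supset\BQ_p$, let $\BB_K$ be the Berkovich spectrum \cite{Ber} of $K\langle z\rangle$, and let $\BB=\BB_{\BQ_p}$. These spaces are compact, and they are metrizable for $K=\BQ_p$ and $K=\BC_p$. The completed residue field of a point $x$ is $\CH(x)$, and $\ker x$ is the ideal of functions vanishing at $x$. For $x,y\in\BB_K$, we write
$$x\le y\quad\text{if}\quad |f(x)|\le|f(y)|\ \text{ for all } f\in K\langle z\rangle.$$

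The $K$-linear extension of $\phi$ defines $F:\BB_K\to\BB_K$. For $h\in A$, we have
\begin{equation}\label{power}
\max\{|h(F(x))|,|p|\}=\max\{|h(x)|^p,|p|\}.
\end{equation}
Through $\phi^m$, the ring $K\langle z\rangle$ is a free module of rank $p^{mN}$ over itself. Let $1,a_1,a_2,\dots$ be the coefficients of the characteristic polynomial of $f\in K\langle z\rangle$ for this structure, starting from the leading one. At a point $x$, the roots of this polynomial are the values of $f$ on the finite set $F^{-m}(x)$, together with their conjugates. Hence
\begin{equation}\label{max}
\max_{x'\in F^{-m}(x)}|f(x')|=\max_{j\ge 1}|a_j(x)|^{1/j}.
\end{equation}
In particular, the left side is continuous in $x$ and increasing for $\le$.

We say that $e\in K\langle z\rangle$ \emph{peaks} at $y'\in F^{-m}(y)$ if $e(y')\neq0$ and $|e(y')|>|e(y'')|$ for all other $y''\in F^{-m}(y)$. Such an $e$ always exists. Indeed, the fibre is the spectrum of a finite $\CH(y)$-algebra. Approximate the coordinates of the idempotent at $y'$ by fractions of functions, and clear denominators.

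\begin{lem}\label{dom}
Let $x\le y$, $x'\in F^{-m}(x)$ and $y'\in F^{-m}(y)$. If $e$ peaks at $y'$ and $|e(x')|\ge|e(y')|$, then $x'\le y'$.
\end{lem}

\begin{proof}
By \eqref{max}, for all $f$ and $l\geq 1$ we have
$$|f(x')|\,|e(x')|^l\le\max_{y''\in F^{-m}(y)}|f(y'')|\,|e(y'')|^l.$$
Divide by $|e(y')|^l$ and let $l\to\infty$.
\end{proof}

\subsection{Backward orbits}
We recall Xie's description \cite{Xie} of backward orbits by tilting \cite{Sch}. A homomorphism from $A$ to a perfect $\BF_p$-algebra $P$ has a unique lift $A\to W(P)$ which intertwines $\phi$ and $\varphi$.

Let $K$ be algebraically closed, with tilt $K^\flat$. For $t\in(K^{\flat\circ})^N$, compose the lift $A\to W(K^{\flat\circ})$ with Fontaine's map $\theta$. This gives a point $\pi(t)\in(K^\circ)^N$, and
\begin{equation}\label{sharp}
F(\pi(t))=\pi(t^p),\qquad g(\pi(t))\equiv\bar g(t)^\sharp\pmod p\quad(g\in A).
\end{equation}
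The same construction works functorially for perfectoid $K$-algebras.

\begin{lem}\label{orbit}
Every sequence $(x_n)_{n\ge0}$ in $(K^\circ)^N$ with $F(x_{n+1})=x_n$ has the form $x_n=\pi(t^{1/p^n})$ for a unique $t$.
\end{lem}

\begin{proof}
The reductions of the $x_n$ modulo $p$ determine a unique $t$ with $x_n\equiv\pi(t^{1/p^n})\pmod p$. If two points are congruent modulo $p^j$ with $j\ge1$, their images under $F$ are congruent modulo $p^{j+1}$. So the two sequences are equal.
\end{proof}

In particular, a point of period $n$ has coordinates in $W(\BF_{p^n})$, and all preperiodic points are algebraic over $\BQ_p$.

\subsection{The attractor of a subvariety}
A \emph{subvariety modulo $p$} is an integral closed subscheme $Y=\operatorname{Spec}R$ of $\operatorname{Spec}A/p$. Let $J_Y=\ker(A\to R)$, and put
$$\CT_Y=\{x\in\BB:|g(x)|\le|p|\text{ for all }g\in J_Y\},\qquad
\Lambda_Y=\bigcap_{n\ge0}F^n(\CT_Y).$$
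Both sets are compact and stable under $F$. If $Z\subset Y$, then $\Lambda_Z\subset\Lambda_Y$.

Since $F$ has finite fibres, a point lies in $\Lambda_Y$ exactly when it has an infinite backward orbit in $\CT_Y$. By Lemma \ref{orbit} and \eqref{sharp}, a point of $(K^\circ)^N$ lies over $\Lambda_Y$ exactly when it is $\pi(t)$ for some $t\in Y(K^{\flat\circ})$.

Let $\tau_Y:A\to W(R^\perf)$ be the lift of $A\to R$. Pulling back the $p$-adic norm gives a point $\eta_Y\in\CT_Y$. It is fixed by $F$, so it lies in $\Lambda_Y$. For $t\in Y(K^{\flat\circ})$, the point $\pi(t)$ factors through $\tau_Y$. Thus
\begin{equation}\label{sandwich}
\Lambda_Y\subset\{x\in\BB:x\le\eta_Y\}\subset\CT_Y.
\end{equation}

\begin{lem}\label{nbhd}
(1) Let $f\in A[1/p]$ with $|f(\eta_Y)|=1$. For large $a$ there is $h\in A\setminus J_Y$ with $|(f^{p^a}-h)(\eta_Y)|\le|p|$.

(2) Every neighbourhood of $\eta_Y$ contains a set $\{x\le\eta_Y:|h(x)|\ge\rho\}$ with $h\in A\setminus J_Y$ and $\rho<1$.
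\end{lem}

\begin{proof}
(1) We have $\tau_Y(f)\in W(R^\perf)$, and the $p^a$-th power of its reduction lies in $R$ for large $a$.

(2) By taking products of the functions $h$, we reduce to a neighbourhood defined by one function $f$. If $f(\eta_Y)=0$, then $f$ vanishes at every $x\le\eta_Y$. Otherwise scale $f$ so that (1) applies. Then $|f(x)|^{p^a}=|h(x)|$ whenever $x\le\eta_Y$ and $|h(x)|>|p|$.
\end{proof}

The field $\CH(\eta_Y)$ is a subfield of $W(\BF_p(Y)^\perf)[1/p]$, so it has uniformizer $p$. Let $\kappa_Y$ be its residue field, and let $k_Y$ be the largest perfect subfield of $\kappa_Y$. Thus
$$\BF_p(Y)\subset\kappa_Y\subset\BF_p(Y)^\perf,\qquad k_Y=\bigcap_n\kappa_Y^{p^n}.$$
Put $\fp_Y=\ker\eta_Y$ and $S_Y=A[1/p]/\fp_Y$. As $\eta_Y$ is fixed, $\phi$ induces a finite injective endomorphism of the domain $S_Y$.

\begin{defn}
We call $Y$ \emph{liftable} if $\kappa_Y$ is finite over $\BF_p(Y)$.
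\end{defn}

\begin{lem}\label{lift}
If $Y$ is liftable, then $\Lambda_Y$ is the zero locus of $\fp_Y$.
\end{lem}

\begin{proof}
One inclusion follows from \eqref{sandwich}. For the other, let $B$ be the ring of $f\in S_Y$ with $|f(\eta_Y)|\le1$. Then $B/p$ embeds in $R^\perf\cap\kappa_Y$, which is a finite $R$-module. As $B$ is $p$-adically separated and $A$ is complete, $B$ is finite over $A$.

Every $x$ in the zero locus is therefore bounded by $1$ on $B$, which means that $x\le\eta_Y$. So the zero locus is contained in $\CT_Y$. Moreover $F$ maps it onto itself, because $\phi$ is finite and injective on $S_Y$. Hence it is contained in $\Lambda_Y$.
\end{proof}

\section{The residue field of an attractor}\label{S3}

\subsection{A finiteness theorem}
This section is devoted to the following result. It is in the spirit of Ax's theorem on formal subgroups; compare \cite{Kow}.

\begin{thm}\label{fg}
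For every subvariety $Y$ modulo $p$, the field $\kappa_Y$ is finitely generated over $k_Y$.
\end{thm}

Fix an algebraic closure $\bar E$ of $\BF_p(Y)$. Inside it, let $k$ be the algebraic closure of $k_Y$, let $E$ be the separable closure of $k_Y\cdot\BF_p(Y)$, and let $\kappa^s$ be the separable closure of $\kappa_Y$. Then
\begin{equation}\label{const}
k\subset E\subset\kappa^s\subset\bar E=E^\perf,\qquad\bigcap_n(\kappa^s)^{p^n}=k.
\end{equation}
For the last equality, note that the minimal polynomial over $\kappa_Y$ of an element of $(\kappa^s)^{p^n}$ has coefficients in $\kappa_Y\cap(\kappa^s)^{p^n}=\kappa_Y^{p^n}$.

It suffices to prove that
\begin{equation}\label{goal}
\kappa_Y\subset E^{1/p^a}\quad\text{for some }a.
\end{equation}
Indeed, the elements of $\kappa_Y^{p^a}$ are then both separable and purely inseparable over $k_Y\cdot\BF_p(Y)$. So they lie in this field, which is finitely generated over the perfect field $k_Y$.

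Let $H\subset W(\bar E)[1/p]$ be the completed maximal unramified extension of $\CH(\eta_Y)$. It is stable under $\varphi$, it contains $W(k)$, and its residue field is $\kappa^s$. Let $d$ be the transcendence degree of $E/k$.

We will use twice the following standard consequence of Lang's theorem.
\begin{itemize}
\item[(L)] Let $\psi$ be a $p^b$-linear endomorphism of a finite-dimensional vector space over a separably closed field, where $b\geq 1$. Then $1-\psi$ is surjective. For large $n$, the span of the image of $\psi^n$ has a basis of fixed vectors.
\end{itemize}

\subsection{Multiplicative coordinates}
The next lemma adapts the canonical coordinates of an ordinary lift of Frobenius \cite[Chapter III]{Moc}, in the form of Kummer classes as in \cite{Cha}. We assume no ordinarity of $F$ along $Y$.

\begin{lem}\label{coord}
There are $q_{i,n}\in E^\times$, for $1\le i\le d$ and $n\ge1$, such that
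\begin{enumerate}
\item $q_{1,1},\dots,q_{d,1}$ is a $p$-basis of $E$;
\item $q_{i,n+1}/q_{i,n}$ is a $p^n$-th power in $E$;
\item $[q_{i,n}]\in H^\circ+p^nW(\bar E)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A'$ be the completion of the strict henselization of $W(k)\langle z\rangle$ at the kernel of its map to $E$. It is a complete regular local ring with residue field $E$. The map $\phi$, together with $\varphi$ on $W(k)$, extends to a lift of Frobenius on $A'$. The map $\tau_Y$ extends to an equivariant local homomorphism $A'\to H^\circ$. The ring $A'/p$ is regular and has $p$-basis $z_1,\dots,z_N$.

Let $\CC^{-1}:\Omega^j\to\Omega^j/d\Omega^{j-1}$ be the inverse Cartier operator. By Cartier's theorems (see \cite[\S\S5, 7]{Kat}), the following hold for $A'/p$ and for $E$. The operator $\CC^{-1}$ is injective. An element with zero differential is a $p$-th power. A $1$-form $\omega$ with $\CC^{-1}\omega\equiv\omega$ is $d\log v$ for a unit $v$.

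On $\Omega=\bigoplus A'\,dz_i$, consider the semilinear map $\psi=p^{-1}\phi^*$. Modulo $p$, the form $\psi(\omega)$ is closed and represents $\CC^{-1}\omega$.

We first find forms fixed by $\psi$ whose images are a basis of $\Omega^1_E$. Renumber the coordinates so that $z_1,\dots,z_d$ give a $p$-basis of $E$. Let $\beta_n$ be the image in $\Omega^d_E$ of $\psi^n(dz_1)\wedge\dots\wedge\psi^n(dz_d)$. Then $\beta_0\neq0$, and $\beta_{n+1}$ represents $\CC^{-1}\beta_n$. So all $\beta_n$ are nonzero. By (L), the fixed vectors of $\Omega\otimes_{A'}E$ have images which span $\Omega^1_E$.

These fixed vectors lift to $\Omega$. Indeed, $\psi$ is topologically nilpotent on the kernel of $\Omega/p\to\Omega\otimes E$, so $1-\psi$ is bijective there. Thus they lift to fixed vectors of $\Omega/p$, and $1-\psi$ is surjective on $\Omega/p$ by (L). Successive approximation lifts them to fixed vectors of $\Omega$.

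Now let $\omega\in\Omega$ be fixed by $\psi$. Starting with $u_0=1$, we construct units $u_n\in A'$ such that
\begin{equation}\label{un}
\omega=d\log u_n+p^n\omega',\qquad\phi(u_n)=u_n^p(1+p^{n+1}a)
\end{equation}
for some $\omega'\in\Omega$ and $a\in A'$. Applying $\psi$ to \eqref{un} gives
$$\omega'\equiv\psi(\omega')+da\pmod p.$$
Hence $\omega'\equiv d\log v\pmod p$ for a unit $v$. The unit $u_nv^{p^n}$ again satisfies \eqref{un}, now with $\omega'\equiv0\pmod p$. The corresponding $a$ has $da\equiv0$, so $a\equiv c^p\pmod p$ for some $c$. Then $u_{n+1}=u_nv^{p^n}(1-p^{n+1}c)$ satisfies \eqref{un} for $n+1$.

Let $q_n\in E$ be the residue of $u_n$. Then $d\log q_1$ is the image of $\omega$, and $q_{n+1}/q_n$ is a $p^n$-th power. The image $w\in H^\circ$ of $u_n$ satisfies $\varphi(w)\equiv w^p\pmod{p^{n+1}}$. So
$$w\equiv\varphi^{-n}(w)^{p^n}\equiv[q_n]\pmod{p^{n+1}}.$$
Apply this to $d$ fixed forms whose images are a basis of $\Omega^1_E$.
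\end{proof}

\subsection{A Galois action}
Let $O_n\subset W(\bar E)/p^n$ be the subring generated by the $[q_{i,n}]$ and the elements $p^j[y]^{p^{n-j}}$ with $y\in E$ and $0\le j<n$. This is the classical construction of a Cohen ring from a $p$-basis \cite[\S2]{Bou}: the ring $O_n$ is local, with maximal ideal $pO_n$ and residue field $E$. By Lemma \ref{coord} (2), $O_{n+1}$ maps onto $O_n$. So $O=\varprojlim O_n$ is a Cohen ring of $E$. It contains $W(k)$. It is contained in $H^\circ$, by Lemma \ref{coord} (3) and because $p^j[y]^{p^{n-j}}$ can be computed modulo $p^n$ from any lift of $y$.

Let $\Gamma=(\BQ_p/\BZ_p)^d$. Suppose that $\alpha\in\Gamma$ is the class of $(a_1,\dots,a_d)/p^m$ with $a_i\in\BZ$. Define
$$M_\alpha=\Big\{w\in W(\bar E):\ w\bmod p^n\in O_n\prod_i[q_{i,n+m}]^{a_i/p^m}\text{ for all }n\Big\}.$$
By Lemma \ref{coord} (2), these conditions are compatible and depend only on $\alpha$. So $M_\alpha$ is free of rank one over $O$. By Lemma \ref{coord} (1), $\bar E$ is the direct sum of the $M_\alpha/p$. Therefore
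$$W(\bar E)=\widehat{\bigoplus_{\alpha\in\Gamma}}M_\alpha,\qquad
M_\alpha M_{\alpha'}\subset M_{\alpha+\alpha'},\qquad\varphi(M_\alpha)\subset M_{p\alpha}.$$

Let $\BQ_p^\cyc$ be the completion of $\BQ_p(\mu_{p^\infty})$. Taking completed tensor products of $O\subset H^\circ\subset W(\bar E)$ with $\BQ_p^\cyc$ over $\BZ_p$, we get valued fields
$$L_0\subset L_1\subset L.$$
Their residue fields are $E\subset\kappa^s\subset\bar E$, and their value group is that of $\BQ_p^\cyc$.

The group $\CG=\operatorname{Hom}(\Gamma,\mu_{p^\infty})\cong\BZ_p^d$ acts on $L$: an element $\gamma$ multiplies the $\alpha$-component by $\gamma(\alpha)$. In this way $L$ is the completion of a Galois extension of $L_0$ with group $\CG$. Extend $\varphi$ to a $\BQ_p^\cyc$-linear isometry of $L$. Then
\begin{equation}\label{comm}
\gamma\varphi=\varphi\gamma^p\qquad(\gamma\in\CG).
\end{equation}

\begin{lem}\label{stable}
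The field $L_1$ is stable under $\CG$.
\end{lem}

\begin{proof}
The three fields have the same completed algebraic closure. The absolute Galois group of $L_1$ fixes $L_0$, so it preserves $L$ and acts on it through a subgroup $\CG'$ of $\CG$. By the Ax--Sen--Tate theorem, $L_1=L^{\CG'}$. Now use that $\CG$ is abelian.
\end{proof}

\subsection{Proof of Theorem \ref{fg}}
Let $x=\tau_Y(z)\in(H^\circ)^N$, so that $\varphi(x)=F(x)$. Let $\CV$ be the quotient of $\bigoplus H\,dz_i$ by the span of the forms $dg(x)$ with $g\in\fp_Y$. The map $\phi^*$ acts semilinearly on $\CV$. Its image spans $\CV$, because the finite injective endomorphism $\phi$ of $S_Y$ is generically \'etale.

\begin{lem}\label{tri}
There are $b\ge1$ and a basis $(\ell_i)$ of $\CV$ in which $(\phi^*)^b$ is triangular, with diagonal entries $p^{\mu_i}$ for integers $\mu_i$. We can arrange that all other entries have absolute value less than $\epsilon:=\min_i|p^{\mu_i}|$.
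\end{lem}

\begin{proof}
Suppose $\CV\ne0$. Apply the Dieudonn\'e--Manin theorem over $W(\bar E)[1/p]$, and let $\mu/b$ be the smallest slope. The powers of $\Psi=p^{-\mu}(\phi^*)^b$ are bounded and do not tend to zero. So $\Psi$ preserves an $H^\circ$-lattice of $\CV$ and is not nilpotent on its reduction. By (L), the reduction has a nonzero fixed vector, and this lifts to a fixed vector $\ell_1$. Continue with $\CV/H\ell_1$, replacing $b$ by a multiple if necessary. Finally, rescale the basis by rapidly increasing powers of $p$.
\end{proof}

We claim that for each $\gamma\in\CG$, some $\gamma^{p^j}$ fixes $x$. Granting this, an open subgroup $\CG^{p^a}$ fixes $\CH(\eta_Y)$. Then $\CH(\eta_Y)^\circ\subset\bigoplus_{p^a\alpha=0}M_\alpha$, which gives \eqref{goal}.

Suppose the claim fails for $\gamma$, and put
$$\Delta_j=\gamma^{p^{bj}}x-x.$$
These vectors are nonzero and tend to zero. They lie in $L_1^N$ by Lemma \ref{stable}. By \eqref{comm},
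\begin{equation}\label{Delta}
\varphi^b(\Delta_{j+1})=F^b(x+\Delta_j)-F^b(x).
\end{equation}
Every $g\in\fp_Y$ vanishes at $x$ and at $x+\Delta_j$. So the value of $dg(x)$ on $\Delta_j$ is $O(|\Delta_j|^2)$.

Lift the $\ell_i$ to linear forms with coefficients in $H$. Put $a_{i,j}=\ell_i(\Delta_j)\in L_1$ and $m_j=\max_i|a_{i,j}|$. The $\ell_i$ and the $dg(x)$ span all linear forms, so $|\Delta_j|=O(m_j)$. By Taylor's formula, \eqref{Delta} and Lemma \ref{tri}, for large $j$ we have
\begin{equation}\label{rec}
|\varphi^b(a_{i,j+1})-p^{\mu_i}a_{i,j}|<\epsilon m_j\quad\text{for all }i.
\end{equation}

Let $I_j=\{i:|a_{i,j}|=m_j\}$. By \eqref{rec}, $I_{j+1}$ is the set of $i$ which maximize $|p^{\mu_i}a_{i,j}|$. So for $i\in I_j$ and $i'\in I_{j+1}$ we have $\mu_{i'}\le\mu_i$, and equality forces $i\in I_{j+1}$. There are finitely many $\mu_i$. Hence one index $i$ lies in $I_j$ for all $j\ge j_0$, for some $j_0$. Fix this $i$.

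Choose $c_j\in\BQ_p^\cyc$ with $|c_{j_0}|=m_{j_0}$ and $c_{j+1}=p^{\mu_i}c_j$. By \eqref{rec}, the $a_{i,j}/c_j$ are units, and their residues $r_j\in\kappa^s$ satisfy $r_{j+1}^{p^b}=r_j$. Thus $r_j\in k^\times$ by \eqref{const}, and
\begin{equation}\label{lead}
|a_{i,j}-c_j[r_j]|<m_j,\qquad c_j[r_j]\in L_0.
\end{equation}

Let $\Pi_j$ be the projection of $L$ onto the components fixed by $\gamma^{p^{bj}}$. This is a normalized trace in the sense of Tate \cite{Tat}. It has norm one and is linear over its image, which contains $L_0$. So \eqref{lead} gives $|\Pi_j(a_{i,j})|=m_j$.

On the other hand, $\Pi_j$ kills the coordinates of $\Delta_j$. Let $\Pi_j\ell_i$ be the form obtained by applying $\Pi_j$ to the coefficients of $\ell_i$. It tends to $\ell_i$. Therefore
$$|\Pi_j(a_{i,j})|=\big|\Pi_j\big((\ell_i-\Pi_j\ell_i)(\Delta_j)\big)\big|=o(|\Delta_j|)=o(m_j).$$
This contradiction proves the claim, and with it Theorem \ref{fg}. \qed

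\section{Backward orbits in an attractor}\label{S4}

In this section we count the preimages of a point which stay near $\eta_Y$, and then control them by lifting discs. Fix $Y=\operatorname{Spec}R$, write $\eta=\eta_Y$, and let $r$ be the transcendence degree of $\kappa_Y/k_Y$. By Theorem \ref{fg},
$$[\CH(\eta):\phi(\CH(\eta))]=[\kappa_Y:\kappa_Y^p]=p^r.$$

\subsection{Near preimages}

\begin{lem}\label{near}
There are $e\in A[1/p]$, $h\in A\setminus J_Y$ and $\rho\in(|p|,1)$ such that $|(e-h)(\eta)|\le|p|$ and the following holds. Let $K\supset\BQ_p$ be any valued field. Let $y\in\BB_K$ lie over a point $\le\eta$ and satisfy $|h(y)|\ge\rho$. Call $y'\in F^{-1}(y)$ a \emph{near preimage} if $|e(y')|\ge\rho$. Then
\begin{enumerate}
\item every near preimage satisfies $|e(y')|=|h(y')|=|h(y)|^{1/p}$;
\item the degrees $[\CH(y'):\CH(y)]$ of the near preimages add up to $p^r$.
\end{enumerate}
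\end{lem}

\begin{proof}
Take a function peaking at $\eta\in F^{-1}(\eta)$, normalize it, and raise it to a large power of $p$. By Lemma \ref{nbhd} (1), we get $e_1\in A[1/p]$ and $h_1\in A\setminus J_Y$ such that $|(e_1-h_1)(\eta)|\le|p|$, and $|e_1|\le|p|$ on the rest of $F^{-1}(\eta)$. Put $c=|p|^{1/2}$.

Let $S'$ be the reduced quotient of $A[1/p]/(\phi(\fp_Y))$. It is a finite $S_Y$-algebra through $\phi$. As the characteristic is zero, it becomes free and \'etale after inverting some nonzero $a\in S_Y$. If $y$ kills $\fp_Y$ and $a(y)\neq0$, then
$$S'\otimes_{S_Y}\CH(y)=\prod_{y'\in F^{-1}(y)}\CH(y').$$
Consider the characteristic polynomial of $e_1$ on $S'[1/a]$. At $\eta$, it has $p^r$ roots of absolute value one, and the other roots have absolute value at most $|p|$. By continuity of roots, $\eta$ has a neighbourhood $U$ in $\BB$ with the following property. If $y$ lies over $U$ and kills $\fp_Y$, then the preimages of $y$ with $|e_1|\ge c$ have total degree $p^r$.

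The image under $F$ of the compact set $\{|e_1|\ge c,\ |e_1-h_1|\ge c\}$ does not contain $\eta$. After removing this image from $U$, the preimages just counted satisfy $|e_1|=|h_1|$.

Choose $h_2$ and $\rho>c$ for $U$ by Lemma \ref{nbhd} (2). Put $e=e_1h_2$ and $h=h_1h_2$. A point $y$ as in the statement lies over $U$ and kills $\fp_Y$. By \eqref{power}, each preimage has $|h(y')|=|h(y)|^{1/p}\ge\rho$. If $|e_1(y')|\ge c$, then $|e(y')|=|h(y')|$. Otherwise $|e(y')|<\rho$. Both assertions follow.
\end{proof}

\subsection{Lifting discs}
Fix $e,h,\rho$ as in Lemma \ref{near}. Let $K$ be algebraically closed. Let $t\in Y(K^{\flat\circ})$ be \emph{generic}, meaning that $R\to K^\flat$ is injective. We also write $t$ for the induced embedding $\BF_p(Y)^\perf\to K^\flat$. Put $x_n=\pi(t^{1/p^n})$.

\begin{prop}\label{disc}
There are an integer $n_0$ and points $\zeta_n\in\BB_K$ lying over $\Lambda_Y$, such that for $n\ge n_0$:
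\begin{enumerate}
\item $x_n\le\zeta_n$ and $|h(x_n)|=|h(\zeta_n)|\ge\rho$;
\item if $g_1,g_2\in A$ satisfy $\bar g_1=c\,\bar g_2$ on $Y$ with $c\in k_Y$, then the function $g_2(x_n)g_1-g_1(x_n)g_2$ has absolute value at most $|p|$ at $\zeta_n$;
\item $\zeta_{n+1}$ is the only near preimage of $\zeta_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The residues of the $b\in A[1/p]$ with $|b(\eta)|\le1$ lie in $R^\perf$ and generate the field $\kappa_Y$. By Theorem \ref{fg}, we can choose such $b_1,\dots,b_r$ whose residues $\bar b_i$ are a separating transcendence basis of $\kappa_Y/k_Y$.

The local ring $K^\flat\{T_1,\dots,T_r\}$ of convergent power series is henselian. So there is a unique homomorphism
$$\iota:\kappa_Y\to K^\flat\{T\}$$
which equals $t$ on $k_Y$, sends $\bar b_i$ to $t(\bar b_i)+T_i$, and reduces to $t$ at $T=0$. We extend it to the perfections. For $\lambda\in|K^{\flat\times}|$, let $D$ be the ring of series converging on the closed polydisc of radius $\lambda$, with its Gauss norm. Take $\lambda<1$ so small that $\iota(R)$ lies in the unit ball $D^\circ$ and $|\iota(\bar h)|=|t(\bar h)|$.

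Let $K'^\flat$ be the completed algebraic closure of the fraction field of $D$, and let $K'$ be its untilt over $K$. Then $\iota$ gives a point $t'\in Y(K'^{\flat\circ})$. Let $\zeta_n\in\BB_K$ be the point defined by $\pi(t'^{1/p^n})$. It lies over $\Lambda_Y$, and $F(\zeta_{n+1})=\zeta_n$.

The coordinates of $\pi(t'^{1/p^n})$ lie in the untilt of the completed perfection of $D$. On this subalgebra of $K'$, evaluation at $T=0$ does not increase norms, and it sends these coordinates to those of $x_n$. So $x_n\le\zeta_n$. The rest of (1), for large $n$, follows from \eqref{sharp}. So does (2), because $t(\bar g_2)\iota(\bar g_1)=t(\bar g_1)\iota(\bar g_2)$.

For (3), we compute the residue field of $\CH(\zeta_n)$. We use overconvergent Witt vectors, as in \cite{CC} and \cite[\S5]{KL}. For $w=\sum p^m[w_m]\in W(K'^\flat)$, put
$$\|w\|=\sup_m\lambda^m|w_m|\in[0,\infty].$$
This function is ultrametric and submultiplicative. Enlarge $n_0$ so that $\lambda^{1/p^{n_0}}>|p|$. For $n\ge n_0$, the formula $\theta_n(w)=\sum p^m(w_m^{1/p^n})^\sharp$ defines a ring homomorphism from $\{\|w\|<\infty\}$ to $K'$, and
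\begin{equation}\label{theta}
|\theta_n(w)|\le\|w\|^{1/p^n}.
\end{equation}
Let $\Theta=W(\iota)\circ\tau_Y$. For $f\in A$, we have $\|\Theta(f)\|\le1$ and $\theta_n(\Theta(f))=f(\zeta_n)$. Put
$$\tilde T_i=\Theta(b_i)-[t(\bar b_i)]\in W((D^\circ)^\perf).$$
Its reduction is $T_i$, so $\|\tilde T_i\|\le\lambda$.

Consider the subring $\CS=W(K^\flat)[[\tilde T]]$ of $W(K^\flat[[T]]^\perf)$. This makes sense because, modulo $p^m$, a series in the $\tilde T_i$ converges $T$-adically in $W_m(K^\flat[[T^{1/p^a}]])$ for some $a$ depending on $m$. The ring $\CS$ is $p$-adically complete, and $\CS/p=K^\flat[[T]]$ injects into $K^\flat[[T]]^\perf$. Now $\CH(\eta)^\circ/p^m$ is formally \'etale over $W_m(k_Y)[b_1,\dots,b_r]$. The map $W(\iota)$ sends $W(k_Y)$ and the $b_i$ into $\CS$, and $\iota(\kappa_Y)\subset\CS/p$. By uniqueness of lifts, $W(\iota)$ sends $\CH(\eta)^\circ$ into $\CS$. In particular $\Theta(A)\subset\CS$.

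For $g=\sum c_IT^I\in D$, put $s(g)=\sum[c_I]\tilde T^I\in\CS$. This series also converges for $\|\cdot\|$. Modulo $p^m$, its partial sums have coordinates in a fixed Banach algebra $D^{1/p^a}$, where the two limits agree coefficient by coefficient. So $s(g)\in W(D^\perf)$ and $\|s(g)\|\le|g|$.

Let $w\in\CS\cap W(D^\perf)$. Its reduction $g$ lies in $K^\flat[[T]]\cap D^\perf=D$. So $w'=(w-s(g))/p$ again lies in $\CS\cap W(D^\perf)$, and $\|w'\|\le\lambda^{-1}\|w\|$. Iterating, for $f\in A$ we obtain $g_0,g_1,\dots\in D$ such that for every $l$,
$$\Theta(f)=\sum_{m<l}p^ms(g_m)+p^lw^{(l)},\qquad\|w^{(l)}\|\le\lambda^{-l}.$$
By \eqref{theta}, $|\theta_n(p^lw^{(l)})|\le(|p|\lambda^{-1/p^n})^l$, which tends to zero. Hence $f(\zeta_n)$ is a limit of polynomials over $K$ in the $\theta_n(\tilde T_i)$. Conversely, $\theta_n(\tilde T_i)$ differs from $b_i(\zeta_n)$ by an element of $K$. So $\CH(\zeta_n)$ is the completion of $K(\theta_n(\tilde T_1),\dots,\theta_n(\tilde T_r))$.

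We have $\theta_n(\tilde T_i)\equiv(T_i^{1/p^n})^\sharp\pmod p$, and the right side has absolute value $\lambda^{1/p^n}>|p|$. Choose $\varpi\in K^\flat$ with $|\varpi|=\lambda$. The residues $v_i$ of the $T_i/\varpi$ are algebraically independent over the residue field $\tilde K$ of $K$. It follows that the residue field of $\CH(\zeta_n)$ is
$$\tilde K(v_1^{1/p^n},\dots,v_r^{1/p^n}).$$
Thus $[\CH(\zeta_{n+1}):\CH(\zeta_n)]\ge p^r$. Also $\zeta_{n+1}$ is a near preimage, since $|(e-h)(\zeta_{n+1})|\le|p|$ by \eqref{sandwich}. By Lemma \ref{near} (2), there is no other.
\end{proof}

\begin{cor}\label{trap}
Let $\xi\in\BB$ be the image of $x_{n_0}$.
\begin{enumerate}
\item If $y\in\BB$ satisfies $y\le\xi$ and $|h(y)|=|h(\xi)|$, then $y\in\Lambda_Y$.
\item An isometric automorphism $\sigma$ of $K$ which fixes $x_{n_0}$ acts trivially on the subfield $t(k_Y)$ of $K^\flat$.
\end{enumerate}
\end{cor}

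\begin{proof}
Let $n\ge n_0$. By Proposition \ref{disc} (3), $e$ peaks at $\zeta_{n+1}\in F^{-1}(\zeta_n)$. Suppose that $y\le\zeta_n$ and $|h(y)|=|h(\zeta_n)|$. By Lemma \ref{near} (1) and Lemma \ref{dom}, every near preimage $y'$ of $y$ satisfies
$$y'\le\zeta_{n+1},\qquad|h(y')|=|h(\zeta_{n+1})|.$$
The same argument applies in $\BB$ to the images of the $\zeta_n$, since fibres of $F$ in $\BB_K$ surject onto the corresponding fibres in $\BB$.

(1) Near preimages exist by Lemma \ref{near} (2). So $y$ has an infinite backward orbit consisting of points $\le\eta$. By \eqref{sandwich} this orbit lies in $\CT_Y$.

(2) The points $\sigma(x_n)$ and $x_n$ have the same image in $\BB$. So $\sigma(x_{n+1})$ is a near preimage of $\sigma(x_n)$. By induction, $\sigma(x_n)\le\zeta_n$ for all $n\ge n_0$. Let $c\in k_Y$. After replacing $c$ by some $c^{p^a}$, write $c=\bar g_1/\bar g_2$ on $Y$. Proposition \ref{disc} (2) and \eqref{sharp} give
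$$|t(\bar g_2)\,\sigma t(\bar g_1)-t(\bar g_1)\,\sigma t(\bar g_2)|^{1/p^n}\le|p|$$
for all $n\geq n_0$. Hence $\sigma t(c)=t(c)$.
\end{proof}

\subsection{Arithmetic points of an attractor}
Call $\xi\in\BB$ \emph{arithmetic} if $\CH(\xi)$ is discretely valued and its residue field is finitely generated over $\BF_p$. This holds for rigid points, that is, when $\CH(\xi)$ is finite over $\BQ_p$. It also holds for the iterated preimages of $\eta_Z$ when $Z$ is liftable.

\begin{thm}\label{alg}
Every arithmetic point $\xi\in\Lambda_Y$ lies in $\Lambda_Z$ for some liftable $Z\subset Y$.
\end{thm}

\begin{proof}
Let $K$ be the completed algebraic closure of $\CH(\xi)$, and write $\xi=\pi(t)$ with $t\in Y(K^{\flat\circ})$. Let $Z\subset Y$ be the subvariety of which $t$ is a generic point. Then $\xi\in\Lambda_Z$.

Apply Corollary \ref{trap} (2) to $Z$. Let $M$ be the finite extension of $\CH(\xi)$ generated by the coordinates of $x_{n_0}$. By the Ax--Sen--Tate theorem, $t(c)^\sharp\in M$ for all $c\in k_Z$. Since $k_Z$ is perfect and $M$ is discretely valued, $|t(c)|=1$ for $c\neq0$. So $c\mapsto t(c)^\sharp$ induces an embedding of $k_Z$ in the residue field of $M$. A perfect subfield of a finitely generated field of characteristic $p$ is finite. Thus $k_Z$ is finite. By Theorem \ref{fg}, $\kappa_Z$ is finitely generated over $\BF_p$, and hence finite over $\BF_p(Z)$.
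\end{proof}

\section{Proof of Theorem \ref{TV} and Theorem \ref{MM}}\label{S5}

We first bound the time which a special point needs to enter an attractor. Then we deduce the two theorems.

\subsection{Points converging to an attractor}

\begin{prop}\label{exact}
Let $Y$ and $Y'$ be subvarieties modulo $p$. Let $(u_i)$ be rigid points of $\BB$ converging to $\xi\in\Lambda_Y$. Suppose that for some $m$ we have $F^m(\xi)=\eta_{Y'}$ and $F^m(u_i)\in\Lambda_{Y'}$ for all $i$. Then $u_i\in\Lambda_Y$ for large $i$.
\end{prop}

\begin{proof}
Write $\xi$ as the image of $\pi(t)$ with $t\in Y(K^{\flat\circ})$. After shrinking $Y$, we may assume that $t$ is generic. Let $h$ and $n_0$ be as in Proposition \ref{disc}, and let $\xi'\in\BB$ be the image of $\pi(t^{1/p^{n_0}})$.

Choose a function peaking at $\xi'\in F^{-n_0}(\xi)$, and let $u_i'$ maximize its absolute value on $F^{-n_0}(u_i)$. By the continuity in \eqref{max}, the only limit point of $(u_i')$ is $\xi'$. It suffices to show that $u_i'\in\Lambda_Y$. So we replace $(u_i,\xi,m)$ by $(u_i',\xi',m+n_0)$. By Corollary \ref{trap} (1), we now have $h(\xi)\neq0$ and
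\begin{equation}\label{crit}
y\le\xi\ \text{ and }\ |h(y)|=|h(\xi)|\quad\Longrightarrow\quad y\in\Lambda_Y.
\end{equation}

By Theorem \ref{alg}, $F^m(u_i)\in\Lambda_{Z_i}$ for a liftable $Z_i\subset Y'$. By \eqref{sandwich},
$$F^m(u_i)\le\eta_{Z_i}\le\eta_{Y'}.$$
The left side tends to $\eta_{Y'}$, and therefore so does $\eta_{Z_i}$.

Let $f$ peak at $\xi\in F^{-m}(\eta_{Y'})$. We claim that there is $y_i\in F^{-m}(\eta_{Z_i})$ with
\begin{equation}\label{yi}
\ker y_i\subset\ker u_i,\qquad|f(y_i)|\ge|f(u_i)|.
\end{equation}
Indeed, choose a function $g$ with $g(u_i)\neq0$ which vanishes at every point of this finite fibre violating the first condition. By \eqref{max}, for all $l\ge 0$,
$$|g(u_i)|\,|f(u_i)|^l\le\max_{y\in F^{-m}(\eta_{Z_i})}|g(y)|\,|f(y)|^l.$$
Taking $l=0$ and $l\to\infty$ proves the claim.

A limit point of $(y_i)$ lies in $F^{-m}(\eta_{Y'})$, and there $|f|\ge|f(\xi)|$. So $y_i\to\xi$. The field $\CH(y_i)$ has degree at most $p^{mN}$ over $\CH(\eta_{Z_i})$, which has uniformizer $p$. Hence the value groups of all the $\CH(y_i)$ lie in one discrete group. So for large $i$ we have the equalities
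$$|f(y_i)|=|f(\xi)|,\qquad|h(y_i)|=|h(\xi)|.$$
Lemma \ref{dom} gives $y_i\le\xi$, and then \eqref{crit} gives $y_i\in\Lambda_Y$.

The point $y_i$ is arithmetic. By Theorem \ref{alg} again, $y_i\in\Lambda_Z$ for a liftable $Z\subset Y$ depending on $i$. Then $\fp_Z\subset\ker y_i\subset\ker u_i$ by \eqref{yi}. By Lemma \ref{lift}, $u_i\in\Lambda_Z\subset\Lambda_Y$.
\end{proof}

\subsection{A bound for the entrance time}
Let $\Sigma$ be a finite set of rigid points of $\BB$. Let $P$ be the set of rigid points whose forward orbit is finite or meets $\Sigma$. For $\xi\in\BB$, let $Y_\xi$ be the subvariety modulo $p$ defined by the prime ideal $\{g\in A:|g(\xi)|<1\}$. By \eqref{power}, $Y_{F(\xi)}=Y_\xi$. By Lemma \ref{nbhd} (2), the only point $\xi\in\Lambda_Y$ with $Y_\xi=Y$ is $\eta_Y$.

\begin{thm}\label{time}
Let $Y$ be a subvariety modulo $p$.
\begin{enumerate}
\item There is $m$ such that $F^m(x)\in\Lambda_Y$ for all but finitely many $x\in P\cap\CT_Y$.
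\item Let $(x_i)$ be distinct points of $P$ converging to a point $\xi$ with $Y_\xi=Y$. Then there is $m$ such that $F^m(x_i)\in\Lambda_Y$ for large $i$, and $F^m(\xi)=\eta_Y$.
\end{enumerate}
\end{thm}

\begin{proof}
For a given $Y$, (1) implies (2). Indeed, apply \eqref{power} to generators of $J_Y$. This gives $j$ such that $F^j(x_i)\in\CT_Y$ for large $i$. The map $F$ has finite fibres, and $F(P\setminus\Sigma)\subset P$. So for large $i$, the point $F^j(x_i)$ lies in $P$ and is not one of the exceptions in (1). Thus $F^m(x_i)\in\Lambda_Y$ for some $m$ independent of $i$. The limit $F^m(\xi)$ lies in $\Lambda_Y$, so it is $\eta_Y$.

We prove (1) by induction on $\dim Y$. A point of $\Sigma\setminus\Lambda_Y$ lies outside $F^n(\CT_Y)$ for large $n$. So it has only finitely many iterated preimages in $\CT_Y$, and we discard them. The orbit of any remaining $x\in P\cap\CT_Y$ reaches a periodic point or a point of $\Sigma$, and that point lies in $\Lambda_Y$.

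Suppose that the first times at which these orbits enter $\Lambda_Y$ are unbounded. Taking the point just before the entrance, we obtain
$$u_i\in P\cap F^i(\CT_Y),\qquad u_i\notin\Lambda_Y,\qquad F(u_i)\in\Lambda_Y.$$
No point occurs infinitely often in this sequence, since it would lie in $\Lambda_Y$. Passing to a subsequence, we may assume that the $u_i$ are distinct and converge to some $\xi$. Then $\xi\in\Lambda_Y$, and $Y':=Y_\xi$ is contained in $Y$.

If $Y'=Y$, the hypothesis of Proposition \ref{exact} holds with $m=1$. If $Y'\neq Y$, it holds for large $i$ by (2) for $Y'$, which is known by induction. In both cases $u_i\in\Lambda_Y$ for large $i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{TV}}
We now allow coefficients in $\BC_p$.

\begin{lem}\label{Cp}
Let $w_i\in(\BC_p^\circ)^N$ be points whose images in $\BB$ lie in $\Lambda_Y$ and converge to $\eta_Y$. After passing to a subsequence, $(w_i)$ converges in $\BB_{\BC_p}$ to a periodic point $\tilde\eta$, and $w_i\le\tilde\eta$ for all $i$.
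\end{lem}

\begin{proof}
Write $w_i=\pi(t_i)$ with $t_i\in Y(\BC_p^{\flat\circ})$. We may assume that all $t_i$ lie on the same irreducible component $\operatorname{Spec}R_1$ of $Y_{\overline\BF_p}$. By \eqref{sharp}, $|g(t_i)|\to1$ for every nonzero $g\in R$. The same holds for every nonzero $g\in R_1^\perf$, since such a $g$ is integral over $R$ and so divides a nonzero element of $R$.

Choose a topological basis $(\epsilon_\nu)$ of $W(R_1^\perf)$ over $W(\overline\BF_p)$. Extend $\tau_Y$ to a map
$$\BC_p\langle z\rangle\to W(R_1^\perf)\,\widehat\otimes_{W(\overline\BF_p)}\,\BC_p,\qquad f\mapsto\sum_\nu c_\nu\epsilon_\nu,$$
where $c_\nu\to0$. Evaluation at $w_i$ factors through this map, so $|f(w_i)|\le\max|c_\nu|$.

Suppose that this maximum is $1$, and let $g\in R_1^\perf$ be the nonzero reduction of $\sum c_\nu\epsilon_\nu$. Then $|f(w_i)-g(t_i)^\sharp|$ is bounded by a constant less than $1$. So $|f(w_i)|\to1$. Thus $(w_i)$ converges to the point $\tilde\eta$ given by $|f(\tilde\eta)|=\max|c_\nu|$, and $w_i\le\tilde\eta$.

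If the component is defined over $\BF_{p^a}$, the same argument applies to the points $t_i^{p^a}$ and gives the same limit. Hence $F^a(\tilde\eta)=\tilde\eta$.
\end{proof}

Let $\tilde P\subset(\BC_p^\circ)^N$ be the set of points lying over $P$. The map $\tilde P\to P$ has finite fibres.

\begin{thm}\label{func}
(1) Every accumulation point of $\tilde P$ in $\BB_{\BC_p}$ has a finite orbit under $F$.

(2) For every $f\in\BC_p\langle z\rangle$, the nonzero values of $|f|$ on $\tilde P$ have a positive lower bound.
\end{thm}

\begin{proof}
Let $(x_i)$ be distinct points of $\tilde P$. By Theorem \ref{time} (2) and Lemma \ref{Cp}, after passing to a subsequence there are $m$ and a periodic point $\tilde\eta$ such that
$$w_i:=F^m(x_i)\le\tilde\eta,\qquad w_i\to\tilde\eta.$$
This proves (1).

For (2), suppose that $f(x_i)\neq0$ and $f(x_i)\to0$. It remains to pass from $w_i$ to $x_i$. This is a version of the stability of the Tate--Voloch property under finite pullback, proved in \cite{Qiu}. Let $a_0=1,a_1,a_2,\dots$ be the coefficients of the characteristic polynomial of $f$ for $F^m$. Let $l$ be the largest index with $a_l(\tilde\eta)\neq0$. Since $w_i\le\tilde\eta$, we have $a_j(w_i)=0$ for $j>l$. As $f(x_i)\neq0$, it follows that
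$$f(x_i)^l+a_1(w_i)f(x_i)^{l-1}+\dots+a_l(w_i)=0.$$
The coefficients are bounded. Letting $i\to\infty$ gives $a_l(\tilde\eta)=0$, a contradiction.
\end{proof}

Now let $\fX$, $F$ and $V$ be as in Theorem \ref{TV}. The map $F$ is the identity on the underlying space of $\fX$, so it preserves each affine chart. Write the ring of a chart as a quotient of $A$. The image of $z_i$ under $F^*$ has the form $z_i^p+pG_i$. Lifting the $G_i$ to $A$ extends $F$ to a lift of Frobenius on the polydisc.

The special points of the chart lie in the set $\tilde P$ attached to the points of $\Sigma$ in this chart. Lift the chosen generators of the ideal of $V$ to $\BC_p\langle z\rangle$, and apply Theorem \ref{func} (2) to each. There are finitely many charts and generators, so Theorem \ref{TV} follows. \qed

\subsection{Proof of Theorem \ref{MM}}
Choose an affine chart of the formal completion of $X$ which contains a Zariski dense set $Q$ of special points of $V$. Since $V$ is irreducible, there is an ultrafilter on $Q$ containing $Q\setminus V'$ for every proper closed subvariety $V'$ of $V$. It is not principal, because $\dim V>0$. Let $\xi$ be its limit in the Berkovich generic fibre of the chart over $\BC_p$. Then $\xi$ lies on $V$.

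If $\xi$ lay on a proper closed subvariety $V'\subset V$, then $d(x,V')$ would tend to zero along the ultrafilter. This contradicts Theorem \ref{TV}. So $\xi$ lies over the generic point of $V$. By Theorem \ref{func} (1), $\xi$ has a finite orbit. Hence so does the generic point of $V$. \qed

\end{document}
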